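\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,ytableau}
\ytableausetup{centertableaux,boxsize=1.25em}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\SSHT}{\mathrm{SSHT}}
\newcommand{\Yam}{\mathrm{Yam}}
\newcommand{\sh}[4]{\begin{ytableau}\none&#4\\#1&#2&#3\end{ytableau}}

\title{Key positivity for flagged shifted tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the flagged Schur $P$-polynomial of shape $\gamma$ and flag $b$ is key positive if and only if $\gamma_i-\gamma_{i+1}\geq b_i-i$ whenever $b_i<b_{i+1}$. We also determine exactly when flagged shifted tableaux form Demazure crystals inside the crystal graph of Assaf and O\u{g}uz. These results settle both parts of a problem of Paten and Woodruff.
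\end{abstract}

\section{Introduction}

Key polynomials are the characters of Demazure modules for the general linear group \cite{Dem74}. They form a basis of the polynomial ring that contains the Schur polynomials \cite{LS90}, and they are the generating polynomials of the truncated crystal graphs known as Demazure crystals \cite{Kas93,Lit95}. A basic source of examples comes from bounding the entries in each row of a Young tableau. Reiner and Shimozono \cite{RS95} proved that the resulting flagged Schur polynomials are key polynomials, and that their skew versions are key positive.

Schur $P$-polynomials play the role of Schur polynomials for shifted tableaux. Their Schur positivity is due to Sagan \cite{Sag87} and Worley \cite{Wor84}. Assaf and O\u{g}uz \cite{AO18}, and independently Hawkes, Paramonov, and Schilling \cite{HPS17}, explained this positivity by placing a crystal graph on shifted tableaux. Marberg and Scrimshaw \cite{MS23} introduced key positive truncations of Schur $P$-polynomials, defined by Demazure operators rather than by row bounds.

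Motivated by the crystal of Assaf and O\u{g}uz, Paten and Woodruff \cite[Problem~7.2]{PW26} recently posed two questions about shifted tableaux with bounded rows. Are their generating polynomials key positive? Do the tableaux assemble into Demazure crystals?

In this paper, we answer both questions for every shape and every weakly increasing flag. Both answers are negative in general, and both are governed by the rows $i$ after which the flag $b$ increases. The tableaux form Demazure subcrystals exactly when $b_i=i$ in each such row. Their generating polynomial is key positive exactly when the shape $\gamma$ satisfies the much weaker condition $\gamma_i-\gamma_{i+1}\geq b_i-i$ in each such row. We obtain the first criterion from the shifted lowering operators. For the second, we use Demazure operators twice, once to obtain a positive recursion and once to locate a negative term; the highest weight elements of the shifted crystal index the resulting sums.

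In Section~\ref{sec:young}, we recall key polynomials and Demazure crystals. In Section~\ref{sec:shifted}, we recall the crystal on shifted tableaux and decide which flags cut out Demazure subcrystals. In Section~\ref{sec:positive}, we state the criterion for key positivity and prove that it is sufficient. In Section~\ref{sec:negative}, we prove that it is necessary.

\section{Demazure crystals on semistandard Young tableaux}
\label{sec:young}

Let $\sigma_i$ exchange $x_i$ and $x_{i+1}$. The \emph{Demazure operator} $\pi_i$ acts on Laurent polynomials by
\[
\pi_i f=\frac{x_if-x_{i+1}\,\sigma_if}{x_i-x_{i+1}}.
\]
These operators are idempotent and satisfy the braid relations, so $\pi_w$ is defined for every permutation $w$. We write $\pi_{[j,k]}$ when $w$ is the longest permutation of $\{j,\ldots,k\}$. The following facts are standard. First,
\begin{equation}\label{e:weyl}
\pi_{[1,n]}f=\sum_{w\in S_n}w\Bigl(f\prod_{i<j\leq n}\frac{x_i}{x_i-x_j}\Bigr).
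\end{equation}
For $a\in\mathbb{Z}^n$, set $s_a=\pi_{[1,n]}x^a$. The $s_a$ with $a$ weakly decreasing are the linearly independent Laurent Schur polynomials, and in general
\begin{equation}\label{e:straighten}
s_{(\ldots,u,v,\ldots)}=-s_{(\ldots,v-1,u+1,\ldots)}.
\end{equation}
In particular, $s_a=0$ if $a_{i+1}=a_i+1$ for some $i$. Second, $\pi_if$ is fixed by $\sigma_i$, the operator $\pi_i$ commutes with multiplication by anything fixed by $\sigma_i$, and $\pi_{[1,n]}\pi_i=\pi_{[1,n]}$ for $i<n$. Hence for $i<n$, and for $f,g$ in any number of variables,
\begin{equation}\label{e:adjoint}
\pi_{[1,n]}(f\cdot\pi_ig)=\pi_{[1,n]}(\pi_if\cdot\pi_ig)=\pi_{[1,n]}(\pi_if\cdot g).
\end{equation}

\begin{definition}
The \emph{key polynomial} of a weak composition $a$ is $\kappa_a=x^a$ if $a$ is weakly decreasing, and $\kappa_a=\pi_i\kappa_{\sigma_ia}$ if $a_i<a_{i+1}$. A polynomial is \emph{key positive} if it is a nonnegative integer combination of key polynomials.
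\end{definition}

For example, $\kappa_{(2,0,1)}=x_1^2x_2+x_1^2x_3$ and $\kappa_{(0,1,1)}=x_1x_2+x_1x_3+x_2x_3$.

Key polynomials form a basis, they have nonnegative coefficients, and $x^a$ occurs in $\kappa_a$. Each $\pi_i$ sends key polynomials to key polynomials, and so preserves key positivity. Directly from the definition, we have
\begin{align}
\kappa_a&=x_1^{a_1}\cdots x_k^{a_k}\,\kappa_{(a_{k+1},\ldots,a_n)}(x_{k+1},\ldots,x_n)
&&\text{if } a_1\geq\cdots\geq a_k\geq\max_{j>k}a_j,\label{e:head}\\
\kappa_a&=x_n^{a_n}\,\kappa_{(a_1,\ldots,a_{n-1})}
&&\text{if } a_n=\min_j a_j,\label{e:tail}\\
\kappa_{a+(1^n)}&=x_1\cdots x_n\,\kappa_a.\label{e:det}
\end{align}

Let $\SSYT_n(\lambda)$ denote the crystal graph on semistandard Young tableaux of shape $\lambda$ with entries at most $n$. It has lowering operators $f_i$ and a highest weight element $T_\lambda$. An \emph{$i$-string} is a maximal path of edges colored $i$, and its \emph{head} is its first vertex.

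\begin{definition}
For a set $X$ of vertices, let $\mathfrak{D}_iX=\{f_i^kT\mid T\in X,\ k\geq0\}\setminus\{0\}$. For a reduced word $i_1\cdots i_m$ of $w$, the \emph{Demazure crystal} $B_w(\lambda)$ is $\mathfrak{D}_{i_1}\cdots\mathfrak{D}_{i_m}\{T_\lambda\}$.
\end{definition}

\begin{theorem}[\cite{Kas93,Lit95}]\label{thm:demazure}
The set $B_w(\lambda)$ does not depend on the reduced word, and its generating polynomial is the key polynomial $\pi_wx^\lambda$. It has the \emph{string property}: it meets each $i$-string in the empty set, in the head alone, or in the entire string.
\end{theorem}

Thus a set of weighted objects admits the structure of a disjoint union of Demazure crystals exactly when its generating polynomial is key positive. The next theorem is the character form of the decomposition of a highest weight element tensored with a Demazure crystal.

\begin{theorem}[\cite{Mat89,LLM02,Jos03}]\label{thm:tensor}
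If $f$ is key positive and $\mu$ is a partition, then $x^\mu f$ is key positive.
\end{theorem}

\section{Demazure crystals on flagged shifted tableaux}
\label{sec:shifted}

Let $\gamma=(\gamma_1>\cdots>\gamma_\ell>0)$ be a strict partition. Row $i$ of its \emph{shifted diagram}, counted from the bottom, occupies columns $i$ through $\gamma_i+i-1$. The cell in row $i$ and column $j$ lies on \emph{diagonal} $j-i$.

A \emph{semistandard shifted tableau} fills this diagram from the alphabet $1'<1<2'<2<\cdots$ so that rows and columns weakly increase, no column repeats an unmarked entry, no row repeats a marked entry, and diagonal $0$ has no marks. We say that both $k'$ and $k$ have \emph{value} $k$, and $\wt(T)_k$ counts the entries of value $k$. We write $\SSHT_n(\gamma)$ for the tableaux with values at most $n$. Their generating polynomial is the Schur $P$-polynomial $P_\gamma(x_1,\ldots,x_n)$.

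Values strictly increase along each diagonal. Consequently each value occurs at most once per diagonal, hence at most $\gamma_1$ times, and every entry in row $i$ has value at least $i$.

\begin{definition}[\cite{AO18}]
The \emph{hook reading word} of $T$ lists, for $j$ in decreasing order, the marked entries of column $j$ from bottom to top followed by the unmarked entries of row $j$ from left to right.
\end{definition}

To apply the shifted lowering operator $f_i$ of \cite{AO18}, consider for each prefix of this word the number of entries of value $i$ minus the number of value $i+1$. If this is never positive, then $f_i(T)=0$. Otherwise the shortest prefix attaining the maximum ends at a cell of value $i$, which we call \emph{selected}, and one of six rules is applied there. We need only two consequences of these rules.
\begin{itemize}
\item[(F1)] The operator $f_i$ preserves the set of cells with value $i$ or $i+1$ and changes no other entry. It lowers $\wt(T)_i$ by one and raises $\wt(T)_{i+1}$ by one.
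\item[(F2)] If the selected cell is unmarked and last in its row, and $T$ has no entry $(i+1)'$, then $f_i$ changes only the selected cell.
\end{itemize}
Let $\Yam_n(\gamma)$ be the set of tableaux in $\SSHT_n(\gamma)$ with no incoming edge.

\begin{theorem}[\cite{AO18,AO20}]\label{thm:AO}
Each connected component of $\SSHT_n(\gamma)$ contains a unique $T\in\Yam_n(\gamma)$ and is isomorphic to $\SSYT_n(\wt(T))$. In particular,
\[
P_\gamma(x_1,\ldots,x_n)=\sum_{T\in\Yam_n(\gamma)}s_{\wt(T)}(x_1,\ldots,x_n).
\]
\end{theorem}

A \emph{Demazure subcrystal} of $\SSHT_n(\gamma)$ is the image of a Demazure crystal under one of these isomorphisms.

\begin{definition}
A \emph{flag} for $\gamma$ is an integer sequence $b=(b_1\leq\cdots\leq b_\ell)$ with $b_i\geq i$. An index $i<\ell$ is a \emph{jump} if $b_i<b_{i+1}$. Let $\SSHT(\gamma,b)$ be the set of semistandard shifted tableaux of shape $\gamma$ whose entries in row $i$ have value at most $b_i$. The \emph{flagged Schur $P$-polynomial} is
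\begin{equation}
P_\gamma^b=\sum_{T\in\SSHT(\gamma,b)}x^{\wt(T)}.
\end{equation}
\end{definition}

The requirement $b_i\geq i$ only excludes empty sets. For example, from Figure~\ref{fig:ten} we find
\[
P_{(3,1)}^{(2,3)}=\kappa_{(0,3,1)}+\kappa_{(2,2,0)}+\kappa_{(1,2,1)}.
\]

\begin{figure}[ht]
\begin{gather*}
\sh1112\quad\sh1122\quad\sh1{2'}22\quad\sh1113\quad\sh1123\quad\sh1223\quad\sh2223\\[1ex]
\sh11{2'}2\quad\sh11{2'}3\quad\sh1{2'}23
\end{gather*}
\caption{\label{fig:ten}The tableaux of shape $(3,1)$ with flag $(2,3)$, grouped by connected component of $\SSHT_3(3,1)$.}
\end{figure}

Although this polynomial is key positive, the string property fails. The $2$-string
\[
\sh11{2'}2\ \longrightarrow\ \sh11{2'}3\ \longrightarrow\ \sh11{3'}3
\]
has exactly two flagged vertices. Paten and Woodruff remark that flagged shifted tableaux form extremal subsets, a condition that includes the string property. For the operators of \cite{AO18}, this holds only for very special flags.

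\begin{theorem}\label{thm:subcrystal}
For a flag $b$ for $\gamma$ and $n=b_\ell$, the following are equivalent.
\begin{enumerate}
\item The set $\SSHT(\gamma,b)$ is a union of Demazure subcrystals of $\SSHT_n(\gamma)$.
\item The set $\SSHT(\gamma,b)$ has the string property in $\SSHT_n(\gamma)$.
\item Every jump $i$ satisfies $b_i=i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The string property is preserved by unions, so (1) implies (2) by Theorem~\ref{thm:demazure}.

Assume (3), and let $J$ be the set of jumps. Values at most $i$ occur only in the first $i$ rows, so every $T\in\SSHT_n(\gamma)$ satisfies
\[
\wt(T)_1+\cdots+\wt(T)_i\leq\gamma_1+\cdots+\gamma_i.
\]
The tableau $T$ is flagged exactly when equality holds for all $i\in J$. The operator $f_i$ lowers the $i$th of these partial sums and fixes the others. Consider the component of $T_0\in\Yam_n(\gamma)$. If $T_0$ is not flagged, then no element of the component is. If $T_0$ is flagged, then the flagged elements are those reached from $T_0$ by operators $f_j$ with $j\notin J$. They form the Demazure crystal for the longest element of the subgroup generated by these $\sigma_j$. This proves (1).

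Finally, suppose that $i$ is a jump with $p=b_i>i$. We construct a $p$-string violating (2). Let $m=\min(p,\ell)$, so that $i<m$, and let $c=\gamma_i+i-1\geq\ell$ be the last column of row $i$. Fill row $m$ with $p$ and every other row $j$ with $j$. Then replace by $p'$ every entry of column $c$ in rows $i,\ldots,m-1$. Say $a\geq1$ entries are replaced. Each is last in its row and lies off diagonal $0$, so the result $T$ is semistandard. It is flagged because $b_j\geq p$ for $j\geq i$.

Let $g=\gamma_{p+1}$ if $\ell>p$ and $g=0$ otherwise, so that $g<\gamma_m$. The entries of value $p$ or $p+1$ appear in the hook reading word of $T$ in the order
\[
(p')^{a}\,(p+1)^{g}\,p^{\gamma_m}.
\]
Hence $f_p$ selects the last cell of row $m$. By (F2), only this cell changes. Since $b_m\geq b_{i+1}\geq p+1$, the tableau $f_p(T)$ is flagged.

Put $h=\wt(T)_p-\wt(T)_{p+1}=a+\gamma_m-g$. By Theorem~\ref{thm:AO}, $U=f_p^h(T)$ is nonzero, and it has $a+\gamma_m$ entries of value $p+1$. By (F1), these lie among the cells of $T$ with value $p$ or $p+1$. Those cells meet exactly $a+\gamma_m$ diagonals. Indeed, the unmarked ones cover diagonals $0,\ldots,\gamma_m-1$, and the $a$ marked ones lie on distinct diagonals $c-j\geq\gamma_m$. As $p+1$ occurs at most once per diagonal, each of the $a$ cells marked in $T$ has value $p+1$ in $U$. One of them is in row $i$, so $U$ is not flagged. The $p$-string through $T$ therefore has at least two flagged vertices and is not entirely flagged.
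\end{proof}

\section{Key positivity of flagged Schur $P$-polynomials}
\label{sec:positive}

Theorem~\ref{thm:subcrystal} leaves open the possibility of a different Demazure crystal structure, or equivalently of key positivity. This too can fail. For example,
\begin{equation}\label{e:counter}
\begin{aligned}
P_{(2,1)}^{(3,4)}&=s_{(2,1)}(x_1,x_2,x_3)+x_4\,(x_1+x_2+x_3)^2\\
&=\kappa_{(0,0,2,1)}+\kappa_{(0,1,1,1)}-\kappa_{(1,1,1,0)}.
\end{aligned}
\end{equation}
Our main result describes exactly when this happens.

\begin{theorem}\label{thm:main}
For a flag $b$ for $\gamma$, the polynomial $P_\gamma^b$ is key positive if and only if
\begin{equation}\label{e:gap}
\gamma_i-\gamma_{i+1}\geq b_i-i\qquad\text{for every jump } i.
\end{equation}
\end{theorem}

Both directions rest on a recursion that removes the bottom rows. For $k\leq p$, define
\[
L_{k,p}=\prod_{i=1}^{k}\prod_{j=i+1}^{p}\Bigl(1+\frac{x_j}{x_i}\Bigr),
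\qquad
K_{k,p}=\prod_{i=1}^{k}\prod_{j=i+1}^{p}(x_i+x_j).
\]
In view of \eqref{e:weyl}, the Hall--Littlewood formula at $t=-1$ \cite[III.2 and III.8]{Mac95} states that, for a strict partition $\alpha$ of length $m\leq p$,
\begin{equation}\label{e:HL}
P_\alpha(x_1,\ldots,x_p)=\pi_{[1,p]}\bigl(x^\alpha L_{m,p}\bigr).
\end{equation}

\begin{proposition}\label{prop:recursion}
Suppose that $b_1=\cdots=b_k=p$. Put $\gamma'=(\gamma_{k+1},\ldots,\gamma_\ell)$, $b'=(b_{k+1}-k,\ldots,b_\ell-k)$, and $F=P_{\gamma'}^{b'}(x_{k+1},x_{k+2},\ldots)$. Then
\begin{equation}\label{e:recursion}
P_\gamma^b=\pi_{[1,p]}\bigl(x_1^{\gamma_1}\cdots x_k^{\gamma_k}\,L_{k,p}\,F\bigr).
\end{equation}
\end{proposition}

\begin{proof}
In a flagged tableau, the entries of value at most $p$ fill a shifted diagram $(\gamma_1,\ldots,\gamma_k,\eta)$, where $\eta\subseteq\gamma'$ is strict. The flag imposes no condition on this filling. The remaining entries fill $\gamma'/\eta$ subject to the flag, with a generating polynomial $G_\eta$ in $x_{p+1},x_{p+2},\ldots$ alone. The tableaux counted by $F$ split in the same way, so
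\[
P_\gamma^b=\sum_\eta P_{(\gamma_1,\ldots,\gamma_k,\eta)}(x_1,\ldots,x_p)\,G_\eta,
\qquad
F=\sum_\eta P_\eta(x_{k+1},\ldots,x_p)\,G_\eta.
\]
Since $\pi_{[1,p]}$ commutes with $G_\eta$, it suffices to show that
\[
P_{(\gamma_1,\ldots,\gamma_k,\eta)}(x_1,\ldots,x_p)
=\pi_{[1,p]}\bigl(x_1^{\gamma_1}\cdots x_k^{\gamma_k}\,L_{k,p}\,P_\eta(x_{k+1},\ldots,x_p)\bigr).
\]
Both sides vanish if $\eta$ has more than $p-k$ parts. Otherwise, apply \eqref{e:HL} to the left side and write $\pi_{[1,p]}=\pi_{[1,p]}\pi_{[k+1,p]}$. The factor $L_{k,p}$ is symmetric in $x_{k+1},\ldots,x_p$, so \eqref{e:HL} for $\eta$ gives the right side.
\end{proof}

The product $K_{k,p}$ is one of the shifted key polynomials of Marberg and Scrimshaw \cite{MS23}. Its positivity comes from the theory of symmetric orbit closures \cite{Bri98,WY17,HMP18}.

\begin{theorem}[\cite{HMP18,MS23}]\label{thm:trapezoid}
For $k\leq p$, the polynomial $K_{k,p}$ is key positive.
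\end{theorem}

We recall the reason. On a large flag variety with tautological bundles $V_j$, the polynomial $K_{k,p}$ represents the top Chern class of the globally generated bundle $(V_k\wedge V_p)^*$. It is therefore a nonnegative combination of Schubert polynomials, and these are key positive \cite{RS95}.

The terms in this expansion are indexed by the components of a shifted crystal.

\begin{corollary}\label{cor:yam}
Let $\theta$ be the strict partition formed by the nonzero terms of $(p-1,\ldots,p-k)$. There are permutations $u(T)\in S_p$ such that
\[
K_{k,p}=\sum_{T\in\Yam_p(\theta)}\pi_{u(T)}\,x^{\wt(T)}.
\]
\end{corollary}

\begin{proof}
Write $K_{k,p}$ as a sum of terms $\pi_ux^\lambda$ with $u\in S_p$, allowing repetition. The operator $\pi_{[1,p]}$ sends each term to $s_\lambda$. By \eqref{e:HL}, it sends $K_{k,p}$ to $P_\theta(x_1,\ldots,x_p)$. Now compare with Theorem~\ref{thm:AO}.
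\end{proof}

For example, $K_{1,3}=\kappa_{(2,0,0)}+\kappa_{(0,1,1)}$, and the two terms correspond to the one-row tableaux $1\,1$ and $1\,2'$.

\begin{theorem}\label{thm:sufficient}
If \eqref{e:gap} holds, then $P_\gamma^b$ is key positive.
\end{theorem}

\begin{proof}
We use induction on the number of jumps. With no jumps, $P_\gamma^b$ is a Schur $P$-polynomial, so it is key positive by Theorem~\ref{thm:AO}.

Otherwise, let $k$ be the first jump and $p=b_k$, and use the notation of Proposition~\ref{prop:recursion}. The pair $(\gamma',b')$ satisfies \eqref{e:gap}, so $F$ is a sum of key polynomials $\kappa_a(x_{k+1},x_{k+2},\ldots)$. For each of these, $a$ is the exponent vector of a monomial of $F$. Hence every part of $a$ is at most $\gamma_{k+1}$.

Set $d_i=\gamma_i+i-p$ for $i\leq k$, so that
\[
x_1^{\gamma_1}\cdots x_k^{\gamma_k}\,L_{k,p}=x^d\,K_{k,p}.
\]
Since $\gamma$ is strict, $d_1\geq\cdots\geq d_k$, and \eqref{e:gap} at the jump $k$ says precisely that $d_k\geq\gamma_{k+1}$. By \eqref{e:head}, $x^dF$ is key positive. Combining \eqref{e:recursion}, Corollary~\ref{cor:yam}, and \eqref{e:adjoint} gives
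\begin{equation}\label{e:positive}
P_\gamma^b=\sum_{T\in\Yam_p(\theta)}\pi_{[1,p]}\Bigl(x^{\wt(T)}\,\pi_{u(T)^{-1}}\bigl(x^dF\bigr)\Bigr).
\end{equation}
Each $\wt(T)$ is a partition. Demazure operators preserve key positivity, and so does multiplication by $x^{\wt(T)}$, by Theorem~\ref{thm:tensor}. Thus every summand is key positive.
\end{proof}

\section{Obstruction to key positivity}
\label{sec:negative}

We use two general properties of key positive polynomials. The first is the familiar restriction of Demazure characters to a Levi subgroup, and we include its short proof.

\begin{lemma}\label{lem:coefficient}
If $f(x_1,\ldots,x_n)$ is key positive, then the coefficient in $f$ of any power of $x_1$, or of any power of $x_n$, is key positive in the remaining variables.
\end{lemma}

\begin{proof}
Take $M>\deg f$. By Theorem~\ref{thm:tensor}, $x_1^Mf$ is a sum of key polynomials $\kappa_a$. Each $x^a$ is a monomial of $x_1^Mf$, so $a_1$ is the largest part of $a$. The first claim now follows from \eqref{e:head}. Similarly, $(x_1\cdots x_{n-1})^Mf$ is a sum of key polynomials $\kappa_a$ with $a_n<M\leq a_j$ for all $j<n$. The second claim follows from \eqref{e:tail} and \eqref{e:det}.
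\end{proof}

The second property turns key positivity into a test for Schur positivity.

\begin{lemma}\label{lem:test}
If $f(x_1,\ldots,x_n)$ is key positive and $p<n$, then $\pi_{[1,n]}\bigl(f/(x_1\cdots x_p)\bigr)$ is a nonnegative combination of Laurent Schur polynomials.
\end{lemma}

\begin{proof}
Let $y=(x_1\cdots x_p)^{-1}$. Then $\pi_py=0$, and $\pi_iy=y$ for $i\neq p$. For a partition $\lambda$ and $u\in S_n$, equation \eqref{e:adjoint} gives
\[
\pi_{[1,n]}\bigl(y\,\pi_ux^\lambda\bigr)=\pi_{[1,n]}\bigl(x^\lambda\,\pi_{u^{-1}}y\bigr).
\]
This is either $0$ or $s_{\lambda-(1^p,0^{n-p})}$. The latter vanishes if $\lambda_p=\lambda_{p+1}$ and has a weakly decreasing index otherwise.
\end{proof}

For example, with $p=3$ and $n=4$, the test sends the polynomial in \eqref{e:counter} to $-1$.

\begin{theorem}\label{thm:necessary}
If \eqref{e:gap} fails, then $P_\gamma^b$ is not key positive.
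\end{theorem}

\begin{proof}
Suppose not. Among the pairs $(\gamma,b)$ for which \eqref{e:gap} fails and $P_\gamma^b$ is key positive, choose one with $|\gamma|+b_\ell$ minimal. Write $n=b_\ell$, $p=b_1$, and $\gamma'=(\gamma_2,\ldots,\gamma_\ell)$. We make four reductions and then apply Lemma~\ref{lem:test}.

\emph{Step 1: the failure occurs at the jump $1$.} A tableau has $\gamma_1$ entries of value $1$ exactly when its first row consists of $1$'s. So the coefficient of $x_1^{\gamma_1}$ in $P_\gamma^b$ is the flagged Schur $P$-polynomial in $x_2,\ldots,x_n$ of shape $\gamma'$ and flag $(b_2-1,\ldots,b_\ell-1)$. It is key positive by Lemma~\ref{lem:coefficient}. A failure at a jump $i>1$ would give a failure at the jump $i-1$ for this smaller pair. Hence
\[
b_2>p\geq\gamma_1-\gamma_2+2\geq3.
\]

\emph{Step 2: $n=p+1$.} Suppose that $n>p+1$. If $n>\ell$, then setting $x_n=0$ replaces each $b_j$ by $\min(b_j,n-1)$. If $n=\ell$, then the last row of every flagged tableau consists of $n$'s. Taking the coefficient of $x_n^{\gamma_\ell}$ then deletes this row and replaces each remaining $b_j$ by $\min(b_j,n-1)$. In both cases the first two rows and the failure at the jump $1$ survive. By Lemma~\ref{lem:coefficient}, this contradicts minimality.

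Thus $b=(p,p+1,\ldots,p+1)$, and Proposition~\ref{prop:recursion} with $k=1$ reads
\begin{equation}\label{e:onerow}
P_\gamma^b=\pi_{[1,p]}\bigl(x_1^{\gamma_1}L_{1,p}\,F\bigr),\qquad F=P_{\gamma'}(x_2,\ldots,x_n).
\end{equation}

\emph{Step 3: $\ell\leq p$.} Otherwise $\ell=n$. Let $\delta=(\gamma_1-\gamma_\ell,\ldots,\gamma_{\ell-1}-\gamma_\ell)$, and let $\delta'$ be $\delta$ without its first part. Since $L_{p,p}=L_{p-1,p}$, formula \eqref{e:HL} in the $p$ variables $x_2,\ldots,x_n$ gives
\[
F=(x_2\cdots x_n)^{\gamma_\ell}\,P_{\delta'}(x_2,\ldots,x_n).
\]
By \eqref{e:onerow}, $P_\gamma^b=(x_1\cdots x_n)^{\gamma_\ell}\,P_\delta^{(b_1,\ldots,b_{\ell-1})}$. The second factor is key positive by \eqref{e:det}. As $\delta$ has $p\geq3$ parts and $\delta_1-\delta_2=\gamma_1-\gamma_2$, this contradicts minimality.

\emph{Step 4: $p=\gamma_1-\gamma_2+2$.} Setting $x_1=0$ in $P_\gamma^b$ gives the polynomial in $x_2,\ldots,x_n$ of shape $\gamma$ and flag $(p-1,p,\ldots,p)$. This is a flag by Step~3, and the polynomial is key positive by Lemma~\ref{lem:coefficient}. If $p>\gamma_1-\gamma_2+2$, then this smaller pair still fails \eqref{e:gap}, contradicting minimality.

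\emph{Step 5: the test.} The monomial $x_1\cdots x_p$ commutes with $\pi_{[1,p]}$, and $\pi_{[1,n]}\pi_{[1,p]}=\pi_{[1,n]}$. So \eqref{e:onerow} gives
\[
\pi_{[1,n]}\Bigl(\frac{P_\gamma^b}{x_1\cdots x_p}\Bigr)
=\sum_{j=0}^{p-1}\pi_{[1,n]}\Bigl(x_1^{\gamma_1-p+j}\,e_j(x_2^{-1},\ldots,x_p^{-1})\,F\Bigr),
\]
where $e_j$ is the elementary symmetric polynomial. We have
\[
e_j(x_2^{-1},\ldots,x_p^{-1})=\pi_{[2,p]}\,(x_{p-j+1}\cdots x_p)^{-1}.
\]
For $j\geq1$, the monomial on the right is killed by $\pi_p$, so $\pi_{[2,n]}$ kills $e_j(x_2^{-1},\ldots,x_p^{-1})$. Since $F$ is symmetric in $x_2,\ldots,x_n$ and $\pi_{[1,n]}=\pi_{[1,n]}\pi_{[2,n]}$, only the term $j=0$ survives. By Step~4, $\gamma_1-p=\gamma_2-2$. Expanding $F$ by Theorem~\ref{thm:AO}, we obtain
\begin{equation}\label{e:final}
\pi_{[1,n]}\Bigl(\frac{P_\gamma^b}{x_1\cdots x_p}\Bigr)
=\sum_{T\in\Yam_p(\gamma')}s_{(\gamma_2-2,\ \wt(T))}.
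\end{equation}

Let $\xi=\wt(T)$, so that $\xi_1\leq\gamma_2$. There are three cases.
\begin{itemize}
\item If $\xi_1\leq\gamma_2-2$, then the term is a Laurent Schur polynomial whose index has first part $\gamma_2-2$.
\item If $\xi_1=\gamma_2-1$, then the term vanishes by \eqref{e:straighten}.
\item If $\xi_1=\gamma_2$, then the first row of $T$ consists of $1$'s, so $\xi_2<\gamma_2$. By \eqref{e:straighten}, the term is $-s_{(\gamma_2-1,\gamma_2-1,\xi_2,\ldots,\xi_p)}$, whose index is weakly decreasing with first part $\gamma_2-1$.
\end{itemize}
Terms of the third kind cannot cancel against terms of the first. At least one occurs, namely for the component containing the tableau whose $j$th row consists of $j$'s. Therefore \eqref{e:final} has a negative Schur coefficient, contradicting Lemma~\ref{lem:test}.
\end{proof}

Theorems~\ref{thm:sufficient} and~\ref{thm:necessary} together prove Theorem~\ref{thm:main}. With Theorem~\ref{thm:demazure}, they also decide the second question of Paten and Woodruff for arbitrary crystal operators.

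\begin{corollary}
The set $\SSHT(\gamma,b)$, with its usual weights, admits the structure of a disjoint union of Demazure crystals if and only if \eqref{e:gap} holds. A flag $b$ has this property for every shape with $\ell$ rows if and only if $b_i\leq i+1$ at every jump. Every shape with at least two rows has a flag for which the property fails.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:main}. For the second, $\gamma_i-\gamma_{i+1}\geq1$ always holds, with equality throughout for the staircase. For the third, take $b_1=\gamma_1-\gamma_2+2$ and all later bounds sufficiently large.
\end{proof}

Allowing marks on diagonal $0$ multiplies $P_\gamma^b$ by $2^\ell$, so criterion \eqref{e:gap} also governs key positivity for flagged Schur $Q$-polynomials.

\end{document}
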